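\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[2]{\renewcommand{\reptitle}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Diff}{\mathrm{Diff}^1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{Shadowing, Structural Stability and $p$-adic Manifolds}
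\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which shadowing and structural stability are typical for $p$-adic diffeomorphisms. Let $M$ be a compact manifold of dimension $n$ over a finite extension of $\Q_p$, for instance $\Z_p^n$. If $n\le 2$, we show that the diffeomorphisms in a $C^1$-open and dense set are structurally stable and have the Lipschitz shadowing property. On real surfaces, density of structural stability is known to fail. If $n\ge3$, we construct on every $M$ an open set of diffeomorphisms which neither have the shadowing property nor are structurally stable. As corollaries, the recurrent dynamics of a typical $p$-adic surface diffeomorphism is carried by a shift of finite type and an equicontinuous system, its entropy is locally constant, and a typical area preserving diffeomorphism splits into an Anosov part and an isometric part.\footnote{2020 {\em Mathematics Subject Classification:} Primary 37B65, 37C20, 37P20. Secondary 37B10, 11S82.\\ {\em Keywords:} Shadowing, structural stability, ultrametric spaces, $p$-adic manifolds, shifts of finite type.}
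\end{abstract}

\tableofcontents

\section{Introduction}

Good and Meddaugh \cite{GM} proved that a map of a compact zero-dimensional space has the shadowing property exactly when it is conjugate to an inverse limit of shifts of finite type satisfying the Mittag-Leffler Condition. Darji, Gon\c{c}alves and Sobottka \cite{DGS} carried this theory to complete ultrametric spaces and applied it to $p$-adic dynamics. These results say what a system with shadowing looks like. Our goal is to decide how much of $p$-adic dynamics they describe: does a typical $p$-adic system have the shadowing property, and is it stable under perturbation?

The existing results concern particular classes of maps. Shadowing holds for $1$-Lipschitz maps and locally scaling maps \cite{BCM,DGS}, and for endomorphisms of totally disconnected locally compact groups \cite{Peng}. Stability under Lipschitz perturbations holds for several classes of expansions and contractions of $\Z_p$ and $\Q_p$ \cite{BCM,CLMT}. There are also a Grobman--Hartman theorem \cite{Gl}, stability theorems for Julia sets \cite{BL}, and horseshoes for H\'enon maps \cite{ADP}. In the $C^0$ topology, which sees only a Cantor set, shadowing is generic \cite{BD}. We know of no earlier density theorem in the differentiable setting, where one orbit may pass through expansion, contraction and neutral behavior, and where stable and unstable directions may be tangent.

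For real manifolds the question is classical. Structural stability is dense for diffeomorphisms of the circle, by the work of Peixoto \cite{Pe}. Smale \cite{Sm} showed that it is not dense in general, and Williams \cite{Wi} that density already fails for diffeomorphisms of the $2$-torus. The weaker statement that Axiom~A is $C^1$-dense on real surfaces is a conjecture of Smale, of which a proof has recently been announced \cite{Ann}.

Let $M$ be a compact manifold of dimension $n$ over a non-Archimedean local field $K$, and let $\Diff(M)$ be its space of $C^1$ diffeomorphisms. The $C^1$ topology is given by the Lipschitz norm, as in \cite{BCM,CLMT}. Our main results are the following.

\begin{rep}{Theorem}{ThmShadow}
If $n\le2$, then the diffeomorphisms with the Lipschitz shadowing property form an open and dense subset of $\Diff(M)$.
\end{rep}

\begin{rep}{Theorem}{ThmStable}
If $n\le 2$ and $K$ is a finite extension of $\Q_p$, then the Lipschitz structurally stable diffeomorphisms form an open and dense subset of $\Diff(M)$. In particular, structural stability is dense.
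\end{rep}

The restriction on the dimension is sharp on every manifold.

\begin{rep}{Theorem}{ThmHigh}
If $n\ge3$, then there is a nonempty open subset of $\Diff(M)$ in which no diffeomorphism has the shadowing property and none is structurally stable.
\end{rep}

Putting these together with \cite{GM}, we obtain the answer to our question.

\begin{rep}{Corollary}{CorMain}
Let $K$ be a finite extension of $\Q_p$. The following are equivalent.
\begin{enumerate}
\item $n\le2$.
\item Structural stability is dense in $\Diff(M)$.
\item The shadowing property is dense in $\Diff(M)$.
\item Every diffeomorphism in some open and dense subset of $\Diff(M)$ is conjugate to an inverse limit of shifts of finite type satisfying the Mittag-Leffler Condition.
\end{enumerate}
\end{rep}

We also describe the typical dynamics on a surface. The area preserving case is very different from the real one, where the Bochi--Ma\~n\'e theorem \cite{Bo} says that a generic diffeomorphism is either Anosov or has zero Lyapunov exponents almost everywhere.

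\begin{rep}{Corollary}{CorArea}
Let $n=2$. For every $f$ in an open and dense set of Haar measure preserving diffeomorphisms, $M$ is the disjoint union of two invariant clopen sets, possibly empty. On the first, $f$ is Anosov and conjugate to a shift of finite type. On the second, the derivatives $Df^j$, $j\in\Z$, are uniformly bounded.
\end{rep}

The central step is Theorem~\ref{ThmPerturb}. It removes all tangencies of a surface diffeomorphism by one small perturbation, after which $\|Df^j\|$ is multiplicative along orbits up to a constant. Its proof uses Krieger's marker lemma \cite{Kr} and ultrametric forms of two known ideas, Franks' lemma \cite{Fr} and the avalanche principle \cite{GS}. A second difficulty is that hyperbolicity is never dense, since every diffeomorphism near the identity is an isometry. Stability must therefore be proved in the presence of neutral directions. We do this in Lemma~\ref{Neutral}, and then adapt the method of Robbin \cite{Ro}. Our shadowing criterion is an analog of results of Ma\~n\'e \cite{Ma} and of Pilyugin and Tikhomirov \cite{PT}, and the example for $n\ge3$ is modeled on that of Franks and Robinson \cite{FR}. All density statements refer to the $C^1$ topology; we make no claim about finer topologies or algebraic families.

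The paper is organized as follows. Section~2 contains the definitions and the shadowing criterion. In Section~3 we prove the perturbation theorem and the density of shadowing. Section~4 concerns structural stability and Section~5 higher dimensions. Applications are given in Section~6.

Throughout, $\OO$ is the ring of integers of $K$, $\pi$ is a uniformizer, and $q=|\pi|^{-1}$ is the size of the residue field. We give $K^n$ the maximum norm, and $B(x,r)$ is the closed ball. For an invertible matrix $G$ we write $\|G\|$ for the operator norm, $m(G)=\|G^{-1}\|^{-1}$, and $\kappa(G)=\|G\|/m(G)$. The \emph{distortion} $\kappa$ is submultiplicative and invariant under inversion. If $n=2$, the Smith normal form gives a basis $(e,e')$ of $\OO^2$ with $|Ge|=\|G\|$ and $|Ge'|=m(G)$, which we call a \emph{Smith basis}, and it gives
\begin{equation}\label{det}
|\det G|=\|G\|\,m(G).
\end{equation}

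\section{Shadowing and Differentiable Maps}

\subsection{Diffeomorphisms of ultrametric manifolds}

A compact $K$-analytic manifold of dimension $n$ is isomorphic to a finite disjoint union of balls \cite{Se}. So from now on $M$ is a nonempty compact open subset of $K^n$, $n\ge1$. For $e:M\to K^n$ we put $\|e\|_L=\max\{\sup|e|,\Lip e\}$. Closeness of maps always refers to this norm.

\begin{Definition}
A map $f:M\to K^n$ is \emph{$C^1$} if there are matrices $Df(z)$ such that, for every $\gamma>0$, there is $r>0$ for which $x\mapsto f(x)-Df(z)x$ is $\gamma$-Lipschitz on $B(z,r)$ for all $z\in M$. The space $\Diff(M)$ consists of the bijections $f$ of $M$ such that $f$ and $f^{-1}$ are $C^1$.
\end{Definition}

This is the usual notion of strict differentiability, see \cite{Sch}. Analytic maps are $C^1$.

\begin{Definition}
Let $f:M\to M$ be continuous.
\begin{enumerate}
\item A sequence $(x_i)$ is a \emph{$\delta$-pseudo-orbit} if $|f(x_i)-x_{i+1}|\le\delta$ for all $i$. It is \emph{$\varepsilon$-shadowed} if there is an orbit $(y_i)$ with $|y_i-x_i|\le\varepsilon$ for all $i$.
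\item The map $f$ has the \emph{shadowing property} if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\varepsilon$-shadowed. It has the \emph{Lipschitz shadowing property} if, for some $C$ and all small $\delta$, every $\delta$-pseudo-orbit is $C\delta$-shadowed.
\item A diffeomorphism $f$ is \emph{structurally stable} if every $g\in\Diff(M)$ close enough to $f$ is topologically conjugate to $f$. It is \emph{Lipschitz structurally stable} if this holds for every Lipschitz map $g:M\to M$ close enough to $f$.
\end{enumerate}
\end{Definition}

By compactness, it does not matter in (ii) whether pseudo-orbits are finite, infinite or, for homeomorphisms, two-sided. Both properties in (iii) are open by definition.

\begin{Lemma}\label{Basic}
The following hold.
\begin{enumerate}
\item If $M$ is a union of balls of radius $r$, $\sup|e|\le r$ and $\Lip e<1$, then $\id+e$ is an isometry mapping each of these balls onto itself, and $\|(\id+e)^{-1}-\id\|_L=\|e\|_L$.
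\item If $f\in\Diff(M)$ and $X\subseteq M$ is clopen, then every $g$ close enough to $f$ is a bi-Lipschitz homeomorphism of $M$ with $g^{\pm1}(X)=f^{\pm1}(X)$.
\item Locally affine diffeomorphisms are dense in $\Diff(M)$.
\item If $f_1,f_2$ are locally affine diffeomorphisms and $\|g_i-f_i\|_L\le\eta$, with $\eta$ small, then $\|g_1g_2-f_1f_2\|_L$ and $\|g_1^{-1}-f_1^{-1}\|_L$ are $O(\eta)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Item (i) follows from the ultrametric inequality, since an isometry of a compact space into itself is onto. For (ii), apply (i) to $gf^{-1}$. For (iii), partition $M$ into balls of radius $r$ and replace $f$ on each by its tangent map at one point. The difference is $\gamma$-Lipschitz on each ball and bounded by $\gamma r$, hence $\gamma$-Lipschitz on $M$. Now use (ii). For (iv), note that $f(x+v)-f(x)=Df(x)v$ for locally affine $f$ and small $v$, and that $Df$ is Lipschitz. Apply this to $f_1g_2-f_1f_2$ and to $g_1^{-1}=f_1^{-1}(g_1f_1^{-1})^{-1}$.
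\end{proof}

\subsection{Shadowing vs bounded solutions}

We now reduce Lipschitz shadowing to a linear condition along true orbits. The \emph{derivative sequence} of $x_0,\dots,x_N$ is $Df(x_0),\dots,Df(x_{N-1})$.

\begin{Definition}
Let $C\ge1$. A sequence of matrices $D_0,\dots,D_{N-1}$ is \emph{$C$-solvable} if the operator
\[L(v_0,\dots,v_N)=(v_i-D_{i-1}v_{i-1})_{1\le i\le N}\]
has a linear right inverse $J$ of norm at most $C$, for the maximum norms.
\end{Definition}

By the ultrametric inequality, it suffices that each standard basis vector have a preimage of norm at most $C$. Moreover, changing each $D_i$ by less than $1/C$ preserves $C$-solvability \emph{with the same constant}, because the new operator $L'$ makes $L'J$ a bijective isometry.

\begin{Proposition}\label{Criterion}
A $C^1$ map $f:M\to M$ has the Lipschitz shadowing property if, and only if, there is $C$ such that the derivative sequence of every finite orbit is $C$-solvable. In that case every map close enough to $f$ has the Lipschitz shadowing property.
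\end{Proposition}
\begin{proof}
Assume solvability. Let $\Lambda\ge1$ bound $\|Df\|$, and put $C'=\Lambda C$. Fix $\gamma<1/C'$ and a corresponding $r$ in the definition of $C^1$, such that $M$ is a union of balls of radius $r$. Then $Df$ varies by at most $\gamma$ on each of these balls. Put $\delta_0=r/C'$.

Suppose that $\Lip(g-f)\le\gamma$, that $(x_i)$ is a finite $\delta$-pseudo-orbit of $g$ with $\delta\le\delta_0$, and that $(Df(x_i))$ is $C'$-solvable. We claim that $(x_i)$ is $C'\delta$-shadowed by a $g$-orbit. Indeed, $(x_i+v_i)$ is a $g$-orbit exactly when $Lv=\Phi(v)$, where
\[\Phi(v)_i=g(x_{i-1}+v_{i-1})-x_i-Df(x_{i-1})v_{i-1}.\]
We have $|\Phi(0)|\le\delta$, and $\Phi$ is $\gamma$-Lipschitz for $|v|\le r$. So $J\Phi$ is a contraction of the ball $|v|\le C'\delta$, and its fixed point proves the claim.

Next we show, by induction on the length, that every finite $\delta_0$-pseudo-orbit of $f$ has a $C$-solvable derivative sequence. Appending one matrix to a $C$-solvable sequence gives a $C'$-solvable one. By the claim, the longer pseudo-orbit is $r$-shadowed by a true orbit. Its derivative sequence is thus within $\gamma$ of a $C$-solvable sequence, and so is itself $C$-solvable.

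If $\|g-f\|_L\le\min\{\gamma,\delta_0\}$ and $\delta\le\delta_0$, then every $\delta$-pseudo-orbit of $g$ is a $\delta_0$-pseudo-orbit of $f$. The claim now gives Lipschitz shadowing for $g$.

Conversely, let $f$ have Lipschitz shadowing with constant $C\geq 1$. Fix a finite orbit $(x_i)$, a vector $e\ne0$ and any $w$ with $Lw=e$. For small $t\in K\setminus\{0\}$, the sequence $(x_i+tw_i)$ is a $|t||e|$-pseudo-orbit. Write a shadowing orbit as $(x_i+tw_i-tv_i)$ with $|v|\le C|e|$. Any accumulation point of $v$ as $t\to0$ satisfies $Lv=e$.
\end{proof}

\begin{Corollary}\label{Split}
Let $f\in\Diff(M)$. Suppose there is $C$ such that, for every $x\in M$, each $e\in K^n$ can be written as $e^++e^-$ with $|Df^{\pm j}(x)e^\pm|\le C|e|$ for all $j\ge0$. Then $f$ has the Lipschitz shadowing property.
\end{Corollary}
\begin{proof}
A single error $e$ at time $j$ has the preimage given by $v_i=Df^{i-j}(x_j)e^+$ for $i\ge j$ and $v_i=-Df^{i-j}(x_j)e^-$ for $i<j$.
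\end{proof}

\section{Locally Affine Maps, Perturbations and Shadowing}

In this section $f$ is a locally affine diffeomorphism. We fix $\rho\in(0,1]$ such that $M$ is a union of balls of radius $\rho$ on each of which $f$ and $f^{-1}$ are affine. We also fix a bound $\Lambda>1$ for $\|Df^{\pm1}\|$.

\subsection{Almost multiplicative orbits}

For a sequence $(D_i)$ of invertible matrices and $i\le j$, put $D_{i,j}=D_{j-1}\cdots D_i$ and $a(i,j)=\|D_{i,j}\|$. When a point $x$ is given, this notation refers to $D_i=Df(x_i)$, where $x_i=f^i(x)$.

\begin{Definition}
Let $0<c\le1$. The sequence is \emph{$c$-multiplicative} if
\[a(i,l)\ge c\,a(i,j)\,a(j,l)\qquad\text{for all } i\le j\le l.\]
The map $f$ is \emph{almost multiplicative} if there is $c$ such that all its orbits are $c$-multiplicative.
\end{Definition}

\begin{Remark}\label{Attach}
We have $\|GH\|\ge m(G)\|H\|$ and $\|GH\|\ge\|G\|m(H)$. Hence a sequence with $\kappa(D_{i,j})\le Q$ for all $i\le j$ is $1/Q$-multiplicative, and attaching it to either end of a $c$-multiplicative sequence gives a $c/Q$-multiplicative one. If $n=1$, every sequence is $1$-multiplicative. If $n=2$, then by \eqref{det} the inverses of a $c$-multiplicative sequence, in reverse order, are $c$-multiplicative.
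\end{Remark}

For $R\ge1$ let
\[A^+(R)=\{x: a(i,j)\le R\text{ for all }0\le i\le j\},\]
and let $A^-(R)$ be the corresponding set for $f^{-1}$. Clearly $f^{\pm1}(A^\pm(R))\subseteq A^\pm(R)$.

\begin{Lemma}\label{Finite}
Let $R\ge1$.
\begin{enumerate}
\item If $a(0,j)\le R$ for $0\le j\le N$ and $|y-x|\le\rho/R$, then $|f^j(y)-f^j(x)|\le\rho$ for $0\le j\le N$. In particular, $A^\pm(R)$ are clopen.
\item There is $N(R)\ge1$ such that, for every $x$, if $a(0,j)\le R$ for $0\le j\le N(R)$, then $a(0,j)\le R$ for all $j\ge0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), induction gives $f^j(y)-f^j(x)=D_{0,j}(y-x)$. So the two orbits have the same derivative sequence up to time $N$. The sets $\{x:a(0,j)\le R\text{ for }0\le j\le N\}$ decrease with $N$, and by (i) they are unions of balls of radius $\rho/R$. There are finitely many such balls, which proves (ii).
\end{proof}

The next lemma says that a strong contraction cannot be followed by a strong expansion.

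\begin{Lemma}\label{Valley}
For each $c$ there is $R_0\geq 1$ with the following property. If the orbit of $x$ is $c$-multiplicative and $a(i,j)\le1/R_0$ for some $i\le j$, then $x_j\in A^+(R_0)$.
\end{Lemma}
\begin{proof}
Put $N=N(1/c)$ and $R_1=\Lambda^{N+1}/c^2$. We first show that
\begin{equation}\label{valley}
a(i,j)\le\Lambda^{-N}\quad\Longrightarrow\quad a(j,l)\le R_1\ \text{ for all } l\ge j.
\end{equation}
Write $b_l=a(i,l)$, and let $t$ be the last time in $[i,j]$ with $b_t\ge\Lambda^Nb_j$. It exists because $b_i=1$. Consecutive terms $b_l$ differ by a factor of at most $\Lambda$, so $t\le j-N$ and $b_t\le\Lambda^{N+1}b_j$. For $t\le l\le j$ we have $a(t,l)\le b_l/(cb_t)\le1/c$. By Lemma~\ref{Finite}(ii), $a(t,l)\le 1/c$ for all $l\ge t$. Hence, for $l\ge j$,
\[a(j,l)\le \frac{b_l}{cb_j}\le\frac{b_t}{c^2b_j}\le R_1 .\]
Now put $R_0=\Lambda^NR_1$. If $a(i,j)\le1/R_0$, then \eqref{valley} gives $a(i,j')\le\Lambda^{-N}$ for every $j'\ge j$. A second application gives $a(j',l)\le R_1$ for all $l\ge j'$.
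\end{proof}

Let $Z(Q)$ be the set of points with $\kappa(D_{i,j})\le Q$ for all integers $i\le j$.

\begin{Lemma}\label{Trap}
For each $Q\ge1$ there are clopen sets $U,V$ with $f(U)\subseteq U$, $f^{-1}(V)\subseteq V$ and $Z(Q)\subseteq U\cup V$, such that $\kappa(Df^j)\le Q$ on $U$ and $\kappa(Df^{-j})\le Q$ on $V$ for all $j\ge0$.
\end{Lemma}
\begin{proof}
Take $R_0$ from Lemma~\ref{Valley} for $c=1/Q$, and let $x\in Z(Q)$. If $a(i,j)\le1/R_0$ for some $i\le j\le0$, then $x\in A^+(R_0)$. Otherwise $\|D_{i,j}^{-1}\|\le QR_0$ for all $i\le j\le0$, that is, $x\in A^-(QR_0)$. Let $U$ be the set of points of $A^+(R_0)$ with $\kappa(D_{i,j})\le Q$ for all $0\le i\le j$. Define $V\subseteq A^-(QR_0)$ symmetrically. Both sets are clopen by Lemma~\ref{Finite}(i).
\end{proof}

\subsection{The perturbation theorem}

For nonzero $v,w\in K^2$ put $\angle(v,w)=|\det(v,w)|/(|v||w|)$. This is the chordal ultrametric on the projective line, and it is invariant under $GL_2(\OO)$.

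\begin{Lemma}\label{Angles}
Let $G\in GL_2(K)$, let $s,u,w$ be unit vectors, and let $0<\theta<\eta\leq 1$.
\begin{enumerate}
\item If $|Gs|\le\theta\|G\|$ and $\angle(w,s)\ge\eta$, then $|Gw|=\angle(w,s)\|G\|$.
\item If $|G^{-1}u|\le\theta\|G^{-1}\|$ and $|Gw|\ge\eta\|G\|$, then $\angle(Gw,u)\le\theta/\eta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), complete $s$ to a basis $(e,s)$ of $\OO^2$. Then $|Ge|=\|G\|$, and $w=\alpha e+\beta s$ with $|\alpha|=\angle(w,s)$ and $|\beta|\le1$. The term $\alpha Ge$ dominates. For (ii), Equation~\eqref{det} gives $|\det(Gw,u)|=|\det G|\,|\det(w,G^{-1}u)|\le\theta\|G\|$.
\end{proof}

We now prove the main result of this section. The plan is to cut orbits into blocks whose derivatives are nearly of rank one. At each cut we tilt the derivative, so that the image of one block avoids the approximate kernel of the next.

\begin{Theorem}\label{ThmPerturb}
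If $n\le2$, then the locally affine, almost multiplicative diffeomorphisms are dense in $\Diff(M)$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{Basic} and Remark~\ref{Attach} we may assume that $n=2$ and start from a locally affine $f$. Fix $k\ge1$, and put $\eta=q^{-k}$ and $\theta=\eta^3$. We construct a locally affine $h$ with $\|h-\id\|_L\le\eta$ such that $g=fh$ is almost multiplicative. Call a matrix \emph{thin} if its distortion is at least $1/\theta$.

\step{Step 1: Removing orbits of bounded distortion.}
Let $U_0,V_0$ be given by Lemma~\ref{Trap} for $Q=\theta^{-4}$. There is $L\geq 1$ such that every orbit segment $x_0,\dots,x_L$ outside $U_0\cup V_0$ has $\kappa(D_{i,j})>\theta^{-4}$ for some $0\le i\le j\le L$. Otherwise, the midpoints of longer and longer segments would accumulate at a point of $Z(\theta^{-4})\setminus(U_0\cup V_0)$. Since $\kappa(D_{i,j})\le\kappa(D_{0,i})\kappa(D_{0,j})$, every such segment satisfies
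\begin{equation}\label{escape}
\kappa(D_{0,t})>\theta^{-2}\quad\text{for some }1\le t\le L.
\end{equation}

As $Df$ takes finitely many values, the periodic points of period $\ell\le L$ have only finitely many derivative sequences. If $|\lambda_1|\ge|\lambda_2|$ are the absolute values of the eigenvalues of $D_{0,\ell}$, the Jordan form shows that, up to bounded factors,
\begin{equation}\label{periodic}
a(i,j)\asymp|\lambda_1|^{(j-i)/\ell},\qquad \kappa(D_{i,j})\asymp|\lambda_1/\lambda_2|^{(j-i)/\ell}.
\end{equation}
Jordan blocks cause no extra growth, since integers have absolute value at most $1$. Hence those periodic points for which $|\lambda_1|=|\lambda_2|$ all lie in a single $Z(Q')$, with $Q'\ge\theta^{-4}$. Let $U_1,V_1$ be given by Lemma~\ref{Trap} for $Q'$, and put
\[U=U_0\cup U_1,\qquad V=V_0\cup V_1,\qquad X=M\setminus(U\cup V).\]
An orbit which leaves $X$ enters $U$ and never returns. Let $\mathcal P$ be the finite set of the remaining periodic derivative sequences, those with $|\lambda_1|>|\lambda_2|$.

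\step{Step 2: Markers.}
Let $Y$ be the clopen set of points $x$ for which the word $Df(x_0),\dots,Df(x_{2L})$ occurs in a member of $\mathcal P$. The clopen set $X\setminus Y$ has no point of period at most $L$. So it is a finite union of clopen sets $O_1,O_2,\dots$, each disjoint from its first $L$ images. Starting with $F_0=\emptyset$, put
\[F_t=F_{t-1}\cup\Big(O_t\setminus\bigcup_{|i|\le L}f^i(F_{t-1})\Big).\]
The last of these is a clopen set $F\subseteq X$ with
\[F\cap f^i(F)=\emptyset\ \ (1\le i\le L),\qquad X\setminus Y\subseteq\bigcup_{|i|\le L}f^i(F).\]

Choose $\delta>0$ so that, along any $\delta$-pseudo-orbit and for $|j|\le2L$, both $Df$ and the indicator of $F$ agree at $x_{i+j}$ and $f^j(x_i)$. Call a $\delta$-pseudo-orbit $x_0,\dots,x_N$ \emph{free} if $x_1,\dots,x_{N-1}\in X\setminus F$.

In a free pseudo-orbit, $x_i\in Y$ for $L<i\le N-2L$. So the word $Df(x_i),\dots,Df(x_{i+2L})$ occurs in a member of $\mathcal P$. Consecutive words overlap in $2L$ letters, and two sequences with periods at most $L$ which agree in $2L$ consecutive places are equal \cite{FW}. Hence, if $N>3L$, the whole word $Df(x_{L+1}),\dots,Df(x_N)$ occurs in one member of $\mathcal P$. By \eqref{periodic} and Remark~\ref{Attach}, there are $c_0\in(0,1]$ and $T>L$ such that the derivative sequence of every free pseudo-orbit
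\begin{equation}\label{free}
\text{is $c_0$-multiplicative, and has }\ \kappa(D_{0,N})\ge\frac1{c_0\theta}\ \text{ if } N\ge T.
\end{equation}

\step{Step 3: Additional markers.}
Let $F'$ be the set of $x\in F$ which have a finite first return time $\tau$ to $F$ and for which $D_{0,\tau}$ is not thin. For such $x$ the segment $x_0,\dots,x_\tau$ is free, so $L<\tau<T$. Thus $F'$ is clopen. Let $t=t(x)$ be the first time as in \eqref{escape}. Then $D_{0,t}$ is thin, and so is $D_{t,\tau}$, because $\kappa(D_{t,\tau})\ge\kappa(D_{0,t})/\kappa(D_{0,\tau})$. Therefore
\[S=F\cup\{f^{t(x)}(x):x\in F'\}\]
is a clopen subset of $X$, and the derivative between any two consecutive visits of an $f$-orbit to $S$ is thin.

\step{Step 4: The perturbation.}
For $x\in S$ let $\tau^\pm(x)$ be the minimum of $T$ and the first $j\ge1$ with $f^{\pm j}(x)\in S$. Choose unit vectors $s(x)$ and $u(x)$ which are least expanded by $Df^{\tau^+(x)}(x)$ and by $Df^{-\tau^-(x)}(x)$, respectively. If $\angle(u(x),s(x))\ge\eta$, put $B_x=I$. Otherwise complete $u(x)$ to a basis $(u(x),w)$ of $\OO^2$, and define $B_xu(x)=u(x)+\pi^kw$ and $B_xw=w$. In both cases
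\begin{equation}\label{tilt}
\|B_x-I\|\le\eta,\qquad \alpha(x):=\angle(B_xu(x),s(x))\ge\eta .
\end{equation}
All these choices can be made locally constant in $x$.

Partition $S$ into balls $B(z,r)$, $r\le\rho$, on which they are constant. Define $h(x)=z+B_z(x-z)$ on $B(z,r)$, and $h=\id$ off $S$. Then $\|h-\id\|_L\le\eta$ and $\sup|h-\id|\le r$. For $g=fh$ we have $Dg(x)=Df(x)B_x$ on $S$, and $g=f$ off $S$.

The radius $r$ is still at our disposal. We take it so small that $g$-orbits are $\delta$-pseudo-orbits of $f$, and that $Df$ and the indicator of $S$ agree at $g^j(x)$ and $f^j(x)$ for all $x$ and all $|j|\le T$.

\step{Step 5: The map $g$ is almost multiplicative.}
Since $g=f$ on $U\cup V$, a $g$-orbit consists of a part in $V$, a part in $X$ and a part in $U$, in this order. By Remark~\ref{Attach} it suffices to treat finite $g$-orbits $x_0,\dots,x_N$ in $X$.

Cut such an orbit into \emph{blocks} at its visits to $S$. Each block is free. The matrices $B_x$ are isometries, so the derivative sequence of $g$ on a single block is $c_0$-multiplicative. By Remark~\ref{Attach} we may discard the first and last blocks if they are shorter than $T$. Then every block has length at least $T$ or has both ends in $S$.

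Let $G$ be the product of the matrices $Df$ along a block from $x$ to $y$. We claim that
\begin{equation}\label{adapted}
|Gs(x)|\le\theta\|G\|\ \text{ if }x\in S,\qquad |G^{-1}u(y)|\le\theta\|G^{-1}\|\ \text{ if }y\in S.
\end{equation}
If the block is shorter than $T$, then $G=Df^{\tau^+(x)}(x)$ is thin by Step~3, which gives the first inequality. Otherwise $\tau^+(x)=T$ and $G=G''G'$ with $G'=Df^T(x)$. By \eqref{free},
\[|Gs(x)|\le\|G''\|\,c_0\theta\,\|G'\|\le\theta\|G\|.\]
The second inequality is proved in the same way with time reversed.

Let $G_0,G_1,\dots$ be the products along the successive blocks. For $i\ge1$ let $B_i,u_i,s_i,\alpha_i$ be the data of Step~4 at the start of block $i$. Suppose that $w\ne0$ and $|G_{i-1}w|\ge\eta\|G_{i-1}\||w|$, and put $w'=B_iG_{i-1}w$. By \eqref{adapted} and Lemma~\ref{Angles}(ii), $\angle(w',B_iu_i)\le\eta^2$. By \eqref{tilt} and the ultrametric inequality, $\angle(w',s_i)=\alpha_i$. So Lemma~\ref{Angles}(i) gives
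\[|G_iw'|=\alpha_i\|G_i\||w'|\ge\eta\|G_i\||w'|,\]
and the argument can be repeated with $w'$. If $(e,e')$ is a Smith basis of $G_j$, then $(e,e+e')$ is a basis of $\OO^2$ whose two vectors are both expanded by $\|G_j\|$. Starting from these two vectors, we obtain the exact formula
\[\|G_lB_lG_{l-1}\cdots B_{j+1}G_j\|=\|G_j\|\prod_{i=j+1}^l\alpha_i\|G_i\|\qquad(j\le l).\]

Thus cutting a union of blocks at the end of a block costs a factor of at most $1/\eta$ in the product of norms. Now let $a(\cdot,\cdot)$ refer to $g$, and let $0\le i\le j\le l\le N$. Cut first at the ends of the blocks containing $i,j,l$, which makes at most six cuts, and then at $i,j,l$. We get
\[a(0,N)\ge\eta^6c_0^3\;a(0,i)\,a(i,j)\,a(j,l)\,a(l,N).\]
Since $a(0,N)\le a(0,i)a(i,l)a(l,N)$, the segment is $\eta^6c_0^3$-multiplicative.
\end{proof}

\subsection{Density of shadowing}

We next show that an almost multiplicative map is hyperbolic outside two trapping regions.

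\begin{Proposition}\label{Structure}
Let $n\le2$ and let $f$ be locally affine and almost multiplicative. There are clopen sets $A^\pm$ with $f^{\pm1}(A^\pm)\subseteq A^\pm$, and constants $C\geq 1$ and $\lambda>1$, such that the following hold.
\begin{enumerate}
\item $\|Df^{\pm j}(x)\|\le C$ for $x\in A^\pm$ and $j\ge0$.
\item $m(Df^{\pm j}(x))\le C\lambda^{-j}$ for $x\notin A^\mp$ and $j\ge0$.
\item For every $x\in M$, each $e\in K^n$ can be written as $e^++e^-$ with
\[|Df^{\pm j}(x)e^\pm|\le C\,m(Df^{\pm j}(x))\,|e|\qquad\text{for all }j\ge0.\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Let all orbits be $c$-multiplicative, and let $R_0$ satisfy Lemma~\ref{Valley} for both $f$ and $f^{-1}$. Put $R=2R_0^2/c^3$ and $A^\pm=A^\pm(R)$. Then (i) holds.

By compactness of $M\setminus A^+$, there is $N$ such that every point outside $A^+$ has $a(i,j)>R$ for some $0\le i\le j\le N$. Let $x\notin A^+$. Its backward orbit avoids $A^+$, so $a(i,j)>1/R_0$ for all $i\le j\le0$ by Lemma~\ref{Valley}. Therefore $a(t-N,t)\ge c^2R/R_0^2=2/c$ for all $t\le0$, and $a(-kN,0)\ge2^k$ for all $k\ge1$. Since $m(Df^{-j}(x))=1/a(-j,0)$, this proves one half of (ii). The other half is symmetric.

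In (iii), if $n=1$ take $e^+=e$. Let $n=2$. It suffices to find unit vectors $u,s$ with $\angle(u,s)\ge c$ and
\begin{equation}\label{us}
|Df^{-j}(x)u|\le c^{-2}m(Df^{-j}(x)),\qquad |Df^{j}(x)s|\le c^{-2}m(Df^{j}(x))
\end{equation}
for all $j\ge0$. By compactness we need only do so for $0\le j\le N$, where $N$ is now arbitrary. Take a Smith basis $(w,w')$ of $D=D_{-N,N}$, and put $w_i=D_{-N,i}w$ and $w_i'=D_{-N,i}w'$. Then $|w_0|\ge\|D\|/a(0,N)\ge c\,a(-N,0)$, so
\[\frac{|w_{-j}|}{|w_0|}\le\frac{a(-N,-j)}{c\,a(-N,0)}\le\frac1{c^2a(-j,0)}.\]
Thus a unit vector $u$ parallel to $w_0$ satisfies \eqref{us}. The vector $w'_N$ is maximally expanded by $D^{-1}$, so by symmetry a unit vector $s$ parallel to $w_0'$ satisfies \eqref{us}. Finally, Remark~\ref{Attach} gives $|w_0'|\le\|D_{0,N}^{-1}\|\,m(D)\le m(D_{-N,0})/c$. Hence
\[|\det(w_0,w_0')|=\|D_{-N,0}\|\,m(D_{-N,0})\ge c\,|w_0||w_0'|.\qedhere\]
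\end{proof}

\begin{Theorem}\label{ThmShadow}
If $n\le2$, then the diffeomorphisms with the Lipschitz shadowing property form an open and dense subset of $\Diff(M)$.
\end{Theorem}
\begin{proof}
Openness is part of Proposition~\ref{Criterion}. By Theorem~\ref{ThmPerturb}, it remains to check the hypothesis of Corollary~\ref{Split} for $f$ as in Proposition~\ref{Structure}. On $A^+$ take $e^+=e$, and on $A^-\setminus A^+$ take $e^-=e$. Elsewhere use (ii) and (iii).
\end{proof}

\section{Cells, Neutral Directions and Structural Stability}

\subsection{Attracting and repelling cells}

We write $E^s(x)$ for the space of $v\in K^n$ with $Df^j(x)v\to0$ as $j\to+\infty$, and $E^u(x)$ for the corresponding space for $f^{-1}$.

\begin{Remark}\label{Retract}
Let $g$ be a $1$-Lipschitz map of a compact ultrametric space $B$ into itself. On the finite set of balls of any given radius, $g^{j!}$ is eventually a fixed idempotent. Hence $g^{j!}$ converges uniformly to a retraction onto $\bigcap_jg^j(B)$ which commutes with $g$. On this intersection $g$ is a bijective isometry.

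In particular, let $G$ be a matrix whose positive powers are bounded. It is $1$-Lipschitz for the \emph{adapted norm} $\sup_{j\ge0}|G^jv|$. So $P=\lim G^{j!}$ is a projection commuting with $G$, the map $G$ is an isometry of $\im P$, and $G^j\to0$ on $\ker P$.
\end{Remark}

\begin{Definition}
An \emph{attracting cell} of period $\ell$ is a nonempty clopen set $U$ such that $U,f(U),\dots,f^{\ell-1}(U)$ are disjoint, $f^\ell(U)\subseteq U$, and $f^\ell$ agrees on $U$ with one affine map whose linear part $G$ has bounded positive powers. The union of these $\ell$ sets is its \emph{cycle}. The cell is \emph{nonresonant} if no eigenvalue of $G$ is a root of unity. A \emph{repelling cell} is an attracting cell of $f^{-1}$.
\end{Definition}

Notice that $E^s=\ker P$ on an attracting cell. So, for locally affine $f$, the space $E^s$ is locally constant on attracting cycles, and $E^u$ is locally constant on repelling cycles.

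\begin{Proposition}\label{Models}
If $n\le2$, there is a dense set of locally affine $f\in\Diff(M)$ with the shadowing property and the following structure. There are finitely many nonresonant attracting and repelling cells, with pairwise disjoint cycles. If $U^*$ and $V^*$ are the unions of the attracting and of the repelling cycles, then
\begin{equation}\label{transv}
K^n=E^s(x)+E^u(x)\qquad\text{for all }x\notin f(U^*)\cup f^{-1}(V^*).
\end{equation}
\end{Proposition}
\begin{proof}
Start with $f$ as in Proposition~\ref{Structure}, and put $\Gamma^\pm=\bigcap_{j\ge0}f^{\pm j}(A^\pm)$. If $x\notin\Gamma^+\cup\Gamma^-$, then a forward iterate of $x$ is outside $A^-$ and a backward iterate is outside $A^+$. So $m(Df^{\pm j}(x))\to0$, and (iii) gives $K^n=E^s(x)+E^u(x)$.

Call $x,y\in A^+$ equivalent if $|f^j(x)-f^j(y)|\le\rho$ for all $j\ge0$. By Lemma~\ref{Finite}(i) the classes are open, hence finite in number. The map $f$ sends classes into classes, and every $f^j$, $j\geq 0$, is affine on each class. Choose one class from each periodic cycle of classes. These are attracting cells. Every forward orbit in $A^+$ enters the union $U^*$ of their cycles in bounded time, so $\Gamma^+\subseteq f(U^*)$.

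In the same way we obtain repelling cells in $A^-$. Let $V$ be one of them, and let $G$ be the linear part of $f^{-\ell}$ on $V$. If $|\det G|=1$, then $f^{-\ell}(V)=V$ by comparing measures, and $m(G^j)$ is bounded below. By Proposition~\ref{Structure}(ii) the cycle of $V$ lies in $A^+$, hence in $\Gamma^+$, and we discard it. If $|\det G|<1$, then the forward derivatives at points of $\bigcap_jf^{-j\ell}(V)$ are unbounded, so this set misses $A^+$. We replace $V$ by $f^{-j\ell}(V)$, with $j$ so large that its cycle misses $A^+$. Now the cycles are disjoint and $\Gamma^-\subseteq\Gamma^+\cup f^{-1}(V^*)$. So \eqref{transv} holds.

It remains to remove resonances. For each attracting cell $U$, compose $f$ on the left with the map equal to $y\mapsto y+tPy$ on $f^\ell(U)$ and to the identity elsewhere. For small $t$ this keeps the cell, its images, and the spaces $E^s$ on its cycle. It multiplies the eigenvalues of absolute value $1$ by $1+t$. So the cell is nonresonant for all but countably many small $t$. Modify $f^{-1}$ on the repelling cycles in the same way.

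If $x\notin f(U^*)\cup f^{-1}(V^*)$, then the forward orbit of $x$ is unchanged until it enters $U^*$, and the backward orbit is unchanged until it enters $V^*$. Thus $E^s(x)$ and $E^u(x)$ are unchanged, and \eqref{transv} persists. The shadowing property persists by Proposition~\ref{Criterion}.
\end{proof}

\subsection{Neutral directions}

The next lemma removes the neutral component of a perturbation. This is the only place where characteristic zero is needed.

\begin{Lemma}\label{Neutral}
Let $K$ be a finite extension of $\Q_p$ and let $U\subseteq K^n$ be compact and open. Let $F:U\to U$ be affine, with an invertible linear part $G$ which has bounded positive powers and no root of unity as an eigenvalue. If $g:U\to U$ and $\eta=\|g-F\|_L$ is small, then there is a bijection $H$ of $U$ with $\|H-\id\|_L=O(\eta)$ such that $HgH^{-1}-F$ takes values in $\ker P$.
\end{Lemma}
\begin{proof}
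We may assume $P\ne0$. We use the adapted norm, and let $\eta$ absorb constants depending on $F$ and $U$.

\step{Step 1: Reductions.}
Since $I-G$ is invertible, after a translation we have $F=G$. Extend $e=g-G$ by zero to a ball $B\supseteq U$ centered at $0$. The contraction $(I-G)^{-1}e$ has a fixed point of size $O(\eta)$, which is fixed by $g$. Conjugating $g$ by this small translation, we may assume that $g(0)=0$. The map $g:B\to B$ is $1$-Lipschitz. So
\[e_j:=g^j-G^j=\sum_{i<j}G^{j-1-i}\,e\circ g^i\]
is $\eta$-Lipschitz and vanishes at $0$, for every $j$.

It suffices to find $\varphi:B\to\im P$ with
\begin{equation}\label{phi}
\varphi\circ g=G\varphi,\qquad\|\varphi-P\|_L=O(\eta).
\end{equation}
Indeed, $H=\id+\varphi-P$ then preserves $U$ by Lemma~\ref{Basic}(i), and $PHg=PGH$.

If $\varphi_0$ solves \eqref{phi} for $g^l$ and $G^l$, then $\frac1l\sum_{i<l}G^{-i}\varphi_0\circ g^i$ solves it for $g$ and $G$. So, passing to a power which depends only on $G$, we may assume that $G-I$ has norm less than $|p|$ on $\im P$. If $l=p$ or $p\nmid l$, then on $\im P$ the sum $\sum_{i<l}G^{ij}$ is $l$ times an isometry, for every $j\geq 1$. Hence $|(G^j-I)y|=|j|\,|(G-I)y|$ on $\im P$, where $|j|$ is the absolute value of $j$ in $K$. So there is $\mu\in(0,1)$ with
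\begin{equation}\label{lin}
\mu|j||y|\le|(G^j-I)y|\le|p||j||y|\qquad(y\in\im P,\ j\ge1).
\end{equation}
We assume that $\eta<\mu$.

Let $\varrho=\lim g^{j!}$ be the retraction onto $\Gamma=\bigcap_jg^j(B)$. The map $\varrho-P=\lim e_{j!}$ is $\eta$-Lipschitz, and it equals $\id-P$ on $\Gamma$. So $P$ preserves distances between points of $\Gamma$. Note also that $0\in\Gamma$.

\step{Step 2: Displacement.}
We claim that, for $y\in\Gamma$ and $j\ge1$,
\begin{equation}\label{disp}
|Pe_j(y)|\le\eta|j||y|,\qquad \mu|j||y|\le|g^j(y)-y|\le|p||j||y|.
\end{equation}
For a given $j$ the first estimate implies the second, by \eqref{lin} and the identity $P(g^j(y)-y)=(G^j-I)Py+Pe_j(y)$. The first estimate holds for $j=1$. The formula
\[e_{lj}(y)=\sum_{i<l}G^{j(l-1-i)}e_j(g^{ij}(y))\]
shows that it passes from $j$ to $lj$ when $p\nmid l$. For $l=p$, replace each $g^{ij}(y)$ by $y$ in this sum. The error is at most $\eta|g^j(y)-y|\le\eta|pj||y|$. After applying $P$, the new sum has norm $|p||Pe_j(y)|\le\eta|pj||y|$. This proves the claim.

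\step{Step 3: Solving the equation one orbit at a time.}
We construct $v:\Gamma\to\im P$ such that
\begin{equation}\label{coh}
v(g(y))=Gv(y)-Pe(y),\qquad|v(y)|\le\eta|y|,\qquad\Lip v\le\eta/\mu.
\end{equation}
Suppose that $v$ satisfies \eqref{coh} on a compact set $X\ni0$ with $g(X)=X$. Initially $X=\{0\}$. Let $z\in\Gamma\setminus X$, and let $\sigma\in X$ be a nearest point to $z$. Then $|z-\sigma|\le|z|$, so $|\sigma|\le|z|$. By \eqref{disp} the points $g^j(z)$ are distinct, and we may define
\[v(g^j(z))=G^jv(\sigma)-Pe_j(z)\qquad(j\ge0).\]
The first two conditions in \eqref{coh} hold on this orbit. If $y$ is a point of the orbit and $j\geq 1$, then \eqref{lin} and \eqref{disp} give
\[|v(g^j(y))-v(y)|=|(G^j-I)v(y)-Pe_j(y)|\le\eta|j||y|\le\frac\eta\mu\,|g^j(y)-y|.\]
To compare the orbit with a point $x\in X$, observe that
\[|v(g^j(z))-v(g^j(\sigma))|=|Pe_j(z)-Pe_j(\sigma)|\le\eta|z-\sigma|.\]
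As $g$ is an isometry of $\Gamma$ preserving $X$, the point $g^j(\sigma)$ is a nearest point of $X$ to $g^j(z)$. So both $|z-\sigma|$ and $|g^j(\sigma)-x|$ are at most $|g^j(z)-x|$. Hence $|v(g^j(z))-v(x)|\le(\eta/\mu)|g^j(z)-x|$.

By continuity $v$ extends to the union of $X$ and the closure of the orbit of $z$. The isometry $g$ maps this compact set into, hence onto, itself. Letting $z$ run through a countable dense subset of $\Gamma$, and extending by continuity once more, we obtain \eqref{coh}.

Finally, $\varphi=(P+v)\circ\varrho$ satisfies $\varphi\circ g=G\varphi$, and $\varphi-P=P(\varrho-P)+v\circ\varrho$ has norm $O(\eta)$.
\end{proof}

\subsection{Density of structural stability}

The remaining errors lie in directions which decay, and we handle them as in \cite{Ro}. In the real case, surjectivity of the conjugacy follows from a degree argument. Here we instead write down its inverse.

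\begin{Lemma}\label{Conj}
Let $f$ be a locally affine diffeomorphism with the shadowing property, and let $W(x)\subseteq K^n$ be a locally constant family of subspaces. Suppose that every $e\in W(x)$ can be written as $e^++e^-$, where $e^+\in E^s(x)$, $e^-\in E^u(x)$, and $Df^{\pm j}(x)e^\pm\in W(f^{\pm j}(x))$ for all $j\ge1$. If $g$ is close enough to $f$ and $g(x)-f(x)\in W(f(x))$ for all $x$, then $g$ is topologically conjugate to $f$.
\end{Lemma}
\begin{proof}
We identify a point $x$ with its $f$-orbit $(x_i)_{i\in\Z}$. Let $\mathcal W_x$ be the Banach space of bounded sequences $(e_i)$ with $e_i\in W(x_i)$. For a bounded sequence $v$ in $K^n$, put $(L_xv)_i=v_i-Df(x_{i-1})v_{i-1}$.

Take an $\OO$-basis of $W(x)\cap\OO^n$. For each basis vector $e$, choose $N\geq 1$ with $|Df^{\pm N}(x)e^\pm|\le1/q$. Put $v_i=Df^i(x)e^+$ for $0\le i<N$, put $v_i=-Df^i(x)e^-$ for $-N\le i<0$, and put $v_i=0$ otherwise. Then $L_xv$ is the vector $e$ at time $0$, plus an element of $\mathcal W_x$ of norm at most $1/q$ supported at the times $\pm N$. The same $v$ works at all points near $x$. By compactness, these choices can be made constant on balls of some radius $r$. We take $r$ so small that these balls lie in $M$, that $f$ is affine on them, and that $W$ and $W\circ f$ are constant on them.

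Extending linearly and summing over all times, we obtain uniformly bounded operators $J^0_x$ on $\mathcal W_x$ with $L_xJ_x^0=I-R_x$, where $R_x:\mathcal W_x\to\mathcal W_x$ has norm at most $1/q$. So $J_x=J_x^0\sum_{k\ge0}R_x^k$ is a right inverse of $L_x$ on $\mathcal W_x$, of norm at most some $C$. It has three properties. It is equivariant under the shift. It depends only on the sequence of balls $B(x_i,r)$. It is a uniform limit of operators whose $i$th coordinate depends only on finitely many of these balls and on finitely many coordinates of the argument.

Let $\psi=g-f$, with $C\|\psi\|_L<\min\{1,r\}$. For $|v|\le r$ put $\Psi_x(v)_i=\psi(x_{i-1}+v_{i-1})$. Then $\Psi_x(v)\in\mathcal W_x$, and $x+v$ is a $g$-orbit exactly when $L_xv=\Psi_x(v)$. The map $J_x\Psi_x$ is a contraction of the ball $|v|\le r$. Let $v^x$ be its fixed point, and put $h(x)=x_0+v^x_0$. Equivariance gives $hf=gh$. The coordinates of the successive approximations to $v^x$ are continuous in $x$, by the third property, and they converge uniformly. So $h$ is continuous.

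It remains to show that $h$ is bijective. Let $y=(y_i)$ be a $g$-orbit and put $e=(\psi(y_{i-1}))_i$. If $\psi$ is small enough, then $y$ is $r$-shadowed by an $f$-orbit $x$. We have $e\in\mathcal W_x$ and $L_x(y-x)=e$. Put
\[x'=y-J_xe.\]
Then $|x'-x|\le r$ and $L_x(x'-x)=0$. So $x'$ is an $f$-orbit, and $J_{x'}=J_x$. Hence $v^{x'}=y-x'$, that is, $h(x')=y_0$. Conversely, if $h(x'')=y_0$, then $x''+v^{x''}=y$. So $J_{x''}=J_x$ and $v^{x''}=J_xe$, which gives $x''=x'$.
\end{proof}

\begin{Theorem}\label{ThmStable}
If $n\le 2$ and $K$ is a finite extension of $\Q_p$, then the Lipschitz structurally stable diffeomorphisms form an open and dense subset of $\Diff(M)$. In particular, structural stability is dense.
\end{Theorem}
\begin{proof}
We show that every $f$ as in Proposition~\ref{Models} is Lipschitz structurally stable. Put $W=E^s$ on $f(U^*)$, $W=E^u$ on $V^*$, and $W=K^n$ elsewhere. This family satisfies the hypothesis of Lemma~\ref{Conj}. Indeed, on $f(U^*)$ take $e^+=e$, and on $V^*$ take $e^-=e$. At any other point use \eqref{transv}, and note that the forward orbit avoids $V^*$ and the backward orbit avoids $f(U^*)$.

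Let $\eta=\|g-f\|_L$ be small. For each attracting cell $U$, of period $\ell$, apply Lemma~\ref{Neutral} to $f^\ell$ and $g^\ell$ on $U$, obtaining $H_U$. Define $H=f^iH_Ug^{-i}$ on $f^i(U)=g^i(U)$, for $0\le i<\ell$. Define $H$ on the repelling cycles in the same way, using $f^{-1}$ and $g^{-1}$. Let $H$ be the identity elsewhere. By Lemma~\ref{Basic}, $H$ is a homeomorphism and $g_1=HgH^{-1}$ satisfies $\|g_1-f\|_L=O(\eta)$.

On $f^i(U)$ with $i<\ell-1$ we have $g_1=f$. On $f^{\ell-1}(U)$ the difference $g_1-f$ takes values in $\ker P$. Thus $g_1(x)-f(x)\in W(f(x))$ for $x\in U^*$. Likewise, $g_1^{-1}(y)-f^{-1}(y)\in E^u(f^{-1}(y))$ for $y\in V^*$. If $f(x)\in V^*$, then $y=g_1(x)\in V^*$, and
\[g_1(x)-f(x)=Df(f^{-1}(y))\big(f^{-1}(y)-g_1^{-1}(y)\big)\in E^u(y)=W(f(x)).\]
For all other $x$ we have $W(f(x))=K^n$. By Lemma~\ref{Conj}, the map $g_1$, and hence $g$, is conjugate to $f$.
\end{proof}

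\section{Dimension Three and Higher}

In this section $n\ge3$ and $K$ is any non-Archimedean local field. We join a repeller to an attractor in such a way that both the unstable sets of the repeller and the stable sets of the attractor are curves.

\subsection{An attractor and a repeller}

Let $\mathcal A\subseteq\OO^{n-1}$ be a set of representatives modulo $\pi$. Choose elements $b_a\in\OO$, $a\in\mathcal A$, which are distinct modulo $\pi^n$. On $\OO^n=\OO^{n-1}\times\OO$ define
\[\Theta(a+\pi x,\,y)=(x,\ b_a+\pi^ny).\]
This map is injective and locally affine. As $\mathcal A$ has only $q^{n-1}$ elements, the set $Z=\OO^n\setminus\Theta(\OO^n)$ is a nonempty union of balls of radius $\varepsilon=q^{-n}$.

After rescaling, $M$ contains two disjoint unit balls $M_+$ and $M_-$. We identify each with $\OO^n$ by a translation, and write $Z_\pm\subseteq M_\pm$ for the copies of $Z$. Define a locally affine diffeomorphism $f$ as follows. It equals $\Theta$ on $M_+$. It maps $M_-\setminus Z_-$ onto $M_-$ by $\Theta^{-1}$. It translates $Z_-$ onto $Z_+$. It is the identity on the rest of $M$.

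By Lemma~\ref{Basic}, $f$ has an open neighborhood $\mathcal N$ in which every $g$ has the following properties. The maps $g$ on $M_+$ and $g^{-1}$ on $M_-$ are of the form $\Theta+e$ with $\Lip e<1$, and their images are $M_\pm\setminus Z_\pm$. Moreover, $g$ maps $Z_-$ isometrically onto $Z_+$. For $g\in\mathcal N$ and $z\in Z_+$, let
\[W^\pm(z)=\{w\in M:|g^{\pm j}(w)-g^{\pm j}(z)|\le\varepsilon\text{ for all }j\ge0\}.\]
Call a pair of distinct points \emph{horizontal} if their difference $(\xi,\zeta)\in K^{n-1}\times K$ satisfies $|\xi|\ge|\zeta|$.

\begin{Lemma}\label{Curves}
Let $g\in\mathcal N$.
\begin{enumerate}
\item The map $g$ is $q$-Lipschitz on $M_+$. A horizontal pair in $M_+$ at distance $q^{-j}$ is mapped by $g^j$ to a pair at distance $1$.
\item For $z\in Z_+$ and $N\geq 0$, each of the sets $W^\pm(z)$ is covered by $q^N$ balls of radius $q^{-N}$.
\end{enumerate}
\end{Lemma}
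\begin{proof}
If two points are at distance $d<1$, then $\Theta+e$ sends their difference $(\xi,\zeta)$ to $(\xi/\pi,\pi^n\zeta)$, up to an error of size less than $d$. So the new distance is at most $qd$, and a horizontal pair goes to a horizontal pair at distance exactly $qd$. This proves (i). Hence $W^+(z)$ contains no horizontal pair, and the last coordinate embeds it isometrically in $\OO$. The same argument applies to $g^{-1}(W^-(z))\subseteq M_-$, which is isometric to $W^-(z)$.
\end{proof}

\subsection{Failure of shadowing and of stability}

\begin{Theorem}\label{ThmHigh}
If $n\ge3$, then there is a nonempty open subset of $\Diff(M)$ in which no diffeomorphism has the shadowing property and none is structurally stable.
\end{Theorem}
\begin{proof}
Fix $g\in\mathcal N$ and $z\in Z_+$.

Suppose that every two-sided $q^{-k}$-pseudo-orbit of $g$ is $\varepsilon$-shadowed, where $k\ge n$. Let $\Delta=z+(\pi^k\OO^{n-1}\times\{0\})$. For $x\in\Delta$, the past of $z$ followed by the future of $x$ is such a pseudo-orbit. So there is a point $w(x)\in W^-(z)\cap W^+(x)$. If $x,x'\in\Delta$ are at distance $q^{-j}$, then by Lemma~\ref{Curves}(i),
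\[1=|g^j(x)-g^j(x')|=|g^j(w(x))-g^j(w(x'))|\le q^j|w(x)-w(x')|.\]
Thus $w:\Delta\to W^-(z)$ does not decrease distances. For $N\ge k$, the set $\Delta$ has $q^{(n-1)(N-k)}$ points at mutual distance greater than $q^{-N}$. Lemma~\ref{Curves}(ii) gives $(n-1)(N-k)\le N$, which is false for large $N$. So $g$ does not have the shadowing property.

Now suppose that $g$ is structurally stable. For $t\in K^n$ with $|t|\le\varepsilon$, let $g_t=g+t$ on $Z_-$ and $g_t=g$ elsewhere. For all $t$ in some ball $B$ about $0$, there is a homeomorphism $h_t$ with $h_tg=g_th_t$. Call $s,t\in B$ equivalent if $\sup|h_t-h_s|\le\varepsilon$. The space of continuous maps of $M$ is separable, so there are only countably many classes.

Let $t$ be equivalent to $s$. Then $h_th_s^{-1}$ conjugates $g_s$ to $g_t$ and moves points by at most $\varepsilon$. So the $g_t$-orbit of $w=h_th_s^{-1}(z)$ stays within $\varepsilon$ of the $g_s$-orbit of $z$. Now $w\in Z_+$, and for $j\ge1$ we have $g_t^j(w)=g^j(w)$ and $g_t^{-j}(w)=g^{-j}(w-t)$. The same holds for $g_s$ and $z$. Hence $w\in W^+(z)$ and $w-t\in W^-(z-s)$.

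The class of $s$ is therefore contained in the difference set $W^+(z)-W^-(z-s)$. By Lemma~\ref{Curves}(ii), this set has Haar measure at most $q^{2N-nN}$ for every $N$, so it is null. Thus $B$ is a countable union of null sets, a contradiction.
\end{proof}

\section{Applications}

\subsection{Symbolic models of typical diffeomorphisms}

Recall from \cite{GM} that a continuous map of a compact totally disconnected Hausdorff space has the shadowing property if, and only if, it is conjugate to an inverse limit of shifts of finite type satisfying the Mittag-Leffler Condition. So Theorems~\ref{ThmShadow}, \ref{ThmStable} and \ref{ThmHigh} give the following.

\begin{Corollary}\label{CorMain}
Let $K$ be a finite extension of $\Q_p$. The following are equivalent.
\begin{enumerate}
\item $n\le2$.
\item Structural stability is dense in $\Diff(M)$.
\item The shadowing property is dense in $\Diff(M)$.
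\item Every diffeomorphism in some open and dense subset of $\Diff(M)$ is conjugate to an inverse limit of shifts of finite type satisfying the Mittag-Leffler Condition.
\end{enumerate}
\end{Corollary}

\begin{Corollary}
If $n\le2$, then every structurally stable diffeomorphism of $M$ has the shadowing property.
\end{Corollary}
\begin{proof}
By Theorem~\ref{ThmShadow}, it is conjugate to a diffeomorphism with the shadowing property.
\end{proof}

We next make the typical dynamics explicit. We call $f$ \emph{Anosov} on a compact invariant set if $K^n=E^s(x)\oplus E^u(x)$ there, with uniform exponential rates. Shifts of finite type are now two-sided, and may be empty.

\begin{Lemma}\label{Sigma}
Let $f$ be as in Proposition~\ref{Structure}, and let $\Sigma$ be the set of points whose orbits avoid $A^+\cup A^-$. On $\Sigma$, the map $f$ is Anosov and conjugate to a shift of finite type.
\end{Lemma}
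\begin{proof}
Let $x\in\Sigma$. Proposition~\ref{Structure}(ii), applied along the orbit, shows that $\|Df^{\pm j}(x)\|\to\infty$. So the vectors with bounded forward orbit form a proper subspace, and so do those with bounded backward orbit. By (ii) and (iii), these subspaces span $K^n$. Hence they are two distinct lines, which are contracted at a uniform exponential rate.

The difference of two orbits which stay within $\rho$ of each other is a bounded orbit of $Df$. So $f$ is expansive on $\Sigma$, and hence conjugate there to a subshift. Since $f$ has the shadowing property and $\Sigma$ is the maximal invariant subset of a clopen set, $f|_\Sigma$ has the shadowing property. A subshift with the shadowing property is of finite type \cite{Wa}.
\end{proof}

\begin{Corollary}
Let $n\le2$ and let $K$ be a finite extension of $\Q_p$. For every $f$ in an open and dense subset of $\Diff(M)$, the nonwandering set lies in the disjoint union of two compact invariant sets. On one, $f$ is conjugate to a shift of finite type, and on the other it is equicontinuous. On this open and dense set, the topological entropy is locally constant and is the logarithm of the spectral radius of a $0$--$1$ matrix.
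\end{Corollary}
\begin{proof}
By the proof of Theorem~\ref{ThmStable}, it suffices to consider the maps $f$ built in Proposition~\ref{Models}. The orbits avoiding $U^*\cup V^*$ were not changed in that construction, and they form the set $\Sigma$ of Lemma~\ref{Sigma}. Any other orbit either meets one of the wandering clopen sets $U^*\setminus f(U^*)$ and $V^*\setminus f^{-1}(V^*)$, or lies in $\bigcap_jf^j(U^*)\cup\bigcap_jf^{-j}(V^*)$. On the latter set $f$ is equicontinuous, by Remark~\ref{Retract}. The claim on entropy follows, since the entropy of $f$ equals its entropy on the nonwandering set.
\end{proof}

A diffeomorphism preserves Haar measure exactly when $|\det Df|\equiv1$. In contrast with the real case, this is an open condition in $\Diff(M)$.

\begin{Corollary}\label{CorArea}
Let $n=2$. For every $f$ in an open and dense set of Haar measure preserving diffeomorphisms, $M$ is the disjoint union of two invariant clopen sets, possibly empty. On the first, $f$ is Anosov and conjugate to a shift of finite type. On the second, the derivatives $Df^j$, $j\in\Z$, are uniformly bounded.
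\end{Corollary}
\begin{proof}
Let $f$ be as in Proposition~\ref{Structure} and preserve Haar measure. Comparing measures shows that the clopen sets $A^\pm$ are invariant. So $M$ is the disjoint union of $\Sigma$ and $A=A^+\cup A^-$, and Lemma~\ref{Sigma} applies to $\Sigma$. Since $\|G^{-1}\|=\|G\|$ when $|\det G|=1$, all $Df^j$, $j\in\Z$, are uniformly bounded on $A$.

Let $g$ be a diffeomorphism close to $f$. It preserves both clopen sets. On $A$, the norms $|v|_x=\sup_{j\in\Z}|Df^j(x)v|$ are $Df$-invariant, and they are locally constant in $x$ by Lemma~\ref{Finite}(i). By the ultrametric inequality they are also $Dg$-invariant. On $\Sigma$, the usual invariant cone argument shows that $g$ is Anosov and expansive. It has the shadowing property by Proposition~\ref{Criterion}, so it is conjugate there to a shift of finite type.
\end{proof}

\subsection{Noninvertible maps in dimension one}

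The shadowing results of \cite{BCM,CLMT,DGS} assume that a map behaves in the same way everywhere, for instance that it is $1$-Lipschitz or locally scaling. We finish by showing that, for differentiable maps in dimension one, no such assumption and no perturbation is needed.

\begin{Proposition}
Let $n=1$ and let $f:M\to M$ be a $C^1$ map whose derivative never vanishes. Then $f$ has the Lipschitz shadowing property. In particular, this holds on $\mathbb P^1(K)$ for every rational map over $K$ with no critical point in $\mathbb P^1(K)$.
\end{Proposition}
\begin{proof}
There is $\rho>0$ such that, on each ball of radius $\rho$, $|f'|$ is constant and $f$ multiplies distances by $|f'|$. Let $\Lambda>1$ bound $|f'|$ and $1/|f'|$. This is all that was used to prove Lemma~\ref{Finite}(ii) and Equation~\eqref{valley}, so both hold with $c=1$ and $N=N(1)$.

Consider a finite orbit and a single error $e$ at time $j$. If $a(i,j)>\Lambda^{-N}$ for all $i\le j$, propagate the error backward, as in Corollary~\ref{Split}. Otherwise $a(j,l)\le\Lambda^{N+1}$ for all $l\ge j$, and we propagate it forward. So every finite orbit has a $\Lambda^{N+1}$-solvable derivative sequence, and Proposition~\ref{Criterion} applies.
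\end{proof}

\end{document}
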